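\documentclass[nosumlimits,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{counterexample}[theorem]{Counterexample}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\YD}{{}^H_H\mathcal{YD}}
\newcommand{\Vect}{\mathsf{Vec}_\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\rightharpoonup}
\newcommand{\ra}{\leftharpoonup}
\newcommand{\lt}{\triangleright}
\newcommand{\rt}{\triangleleft}
\newcommand{\bu}{\bullet}
\newcommand{\br}[1]{\langle #1\rangle}
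\newcommand{\der}{\varsigma}
\allowdisplaybreaks

\begin{document}
\title[Matched pairs and Yetter--Drinfeld braces in braided categories]
{Matched pairs and Yetter--Drinfeld braces in braided categories, with and without antipodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Ferri and Sciandra showed that matched pairs of actions on a Hopf algebra over a field correspond to Yetter--Drinfeld braces. We extend this correspondence to bialgebras in an arbitrary braided monoidal category: the left non-degenerate matched pairs of actions that solve the braid equation are classified by a transmutation together with a derived operator. On a Hopf algebra both hypotheses are automatic, and the derived operator is given by the braided adjoint action. The theorem of Ferri and Sciandra therefore holds in every braided monoidal category.

We also prove that both antipodes of a Yetter--Drinfeld brace are always invertible, by an explicit formula. This appears to be new already for vector spaces.
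\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\noindent
A braiding operator on a group can be described by a pair of compatible actions, by a bijective 1-cocycle \cite{LYZ}, or by a skew brace \cite{GV}. Angiono, Galindo and Vendramin \cite{AGV} carried these descriptions over to cocommutative Hopf algebras. Ferri and Sciandra \cite[Theorems 3.11, 3.24 and 3.25]{FS} then removed cocommutativity. They showed that a matched pair of actions on a Hopf algebra $H$ over a field amounts to a \emph{Yetter--Drinfeld brace}: a second product, turning the coalgebra $H$ into a Hopf algebra in $\YD$, and subject to two further axioms.

Several equivalent notions are now known, including Hopf skew-braces \cite{GGV}, Yetter--Drinfeld post-Hopf algebras \cite{Sc} and trifactorised pairs \cite{Le}. Li has characterised the involutive case \cite{Li1}, and has extended the correspondence to double cross products with a projection \cite{Li2}. These results concern Hopf algebras over a field, and they leave three questions open. First, a version in braided monoidal categories is anticipated in \cite[Remark 3.20]{FS}. The available one \cite{GR} assumes cocommutativity, which forces the braiding to be involutive on $H\ot H$ \cite{Sch}. Second, matched pairs of actions are defined in \cite{FS} on every bialgebra, whereas the correspondence needs an antipode. Third, some of the equivalences in \cite{GGV} assume that the antipode is bijective, and so does \cite[Remark 3.13]{FS} in order to make $\YD$ braided. This paper addresses all three.

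In \S\ref{sec:bialg} we take a bialgebra $H$ in any braided monoidal category. We prove that left non-degenerate matched pairs of actions solving the braid equation correspond bijectively to \emph{Yetter--Drinfeld semitrusses} (Theorems \ref{thm:forward} and \ref{thm:converse}). Such a structure consists of a transmutation of $H$ and a derived operator. The set-theoretic models are the derived solution \cite{So,LYZ}, the guitar map \cite{ESS,LYZ,LV} and the YB-semitrusses of \cite{CJVV}.

In \S\ref{sec:hopf} we specialise to Hopf algebras, and obtain the theorem of Ferri and Sciandra in every braided monoidal category, using only the first of their three axioms (Theorem \ref{thm:hopf}). The braiding operator turns out to be conjugate to the adjoint operator of the transmutation. This is the non-cocommutative form of \cite[Theorem 2.3]{AGV}.

In \S\ref{sec:antipode} we prove that \emph{a Hopf algebra carrying a matched pair of actions has an invertible antipode}, and that so does its transmutation (Theorem \ref{thm:antipode}). This contains the classical cases of cocommutative and of (co)quasitriangular Hopf algebras \cite{Dr}.

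In \S\ref{sec:envelope} we return to vector spaces, and show that in the non-degenerate case the transmutation of a bialgebra is a Yetter--Drinfeld bialgebra over the Hopf envelope. Examples and counterexamples are collected in \S\ref{sec:examples}.

\medskip
\noindent\textbf{Notations and conventions.}
Throughout, $(\Mm,\ot,\mathbf 1,c)$ is a strict braided monoidal category. No additivity, limits or colimits are assumed. The letter $H$ denotes a bialgebra in $\Mm$, with product $m$ (also written $\bu$), unit $\eta$, coproduct $\Delta$ and counit $\epsilon$. If $H$ is a Hopf algebra, its antipode is $T$, and is not assumed invertible. For an endomorphism $\sigma$ of $H\ot H$, we let $\sigma_i$ be $\sigma$ acting on the factors $i,i+1$ of $H^{\ot n}$. The \emph{braid equation} is $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$.

\section{Preliminaries}\label{sec:prelim}\noindent
We first set up a notation in which computations in $\Mm$ resemble computations in a group, and then use it to describe matched pairs of actions. The inverse of $c$ is not used in this section. Its content therefore holds for a \emph{pre-braiding}, that is, a natural transformation satisfying the hexagon axioms and $c_{\mathbf 1,X}=c_{X,\mathbf 1}=\id$.

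\subsection{Points and brackets}
Let $C$ be a coalgebra. For morphisms $f_i\colon C\to X_i$, put
\[\br{f_1,\dots,f_n}:=(f_1\ot\dots\ot f_n)\Delta^{(n-1)}.\]
By coassociativity, inner brackets may be erased. We write $f\bu g$ for $m\br{f,g}$, and similarly for any other binary operation. Thus $\bu$ is the convolution product, with unit $1:=\eta\epsilon$. In $\Vect$ this is Sweedler's notation, with the indices omitted because they increase from left to right. For instance, if $C=H\ot H$, $x=\id\ot\epsilon$ and $y=\epsilon\ot\id$, then $(x\la y)\bu(x\ra y)$ is the map $h\ot k\mapsto(h_1\la k_1)\bu(h_2\ra k_2)$.

A \emph{point} is a coalgebra morphism $a$ with source $C$, so that $\Delta a=\br{a,a}$. A point $a$ of a Hopf algebra has $\bu$-inverse $Ta$. We write
\[f\prec g\quad\text{if}\quad c\br{f,g}=\br{g,f}.\]
By naturality and the hexagon axioms, if $f_i\prec g_j$ for all $i,j$, then $\phi\br{f_1,\dots,f_p}\prec\psi\br{g_1,\dots,g_q}$ for all morphisms $\phi,\psi$.

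A tuple $(a_1,\dots,a_n)$ is \emph{admissible} if $\br{a_1,\dots,a_n}$ is a point of the tensor product coalgebra. The basic example is the \emph{generic} tuple, formed by the projections of a tensor product of coalgebras onto its factors. Its bracket is the identity. Since brackets commute with precomposition by coalgebra morphisms, we obtain the following rules.
\begin{enumerate}
\item[\textit{i.}] A point of a tensor product is the bracket of its components.
\item[\textit{ii.}] An identity that holds for the generic tuple holds for every admissible tuple.
\item[\textit{iii.}] The entries of an admissible tuple are points, and $a_i\prec a_j$ for $i<j$.
\end{enumerate}
Conversely, two points $a\prec b$ form an admissible pair, because $(\id\ot c\ot\id)\br{a,a,b,b}=\br{a,b,a,b}$. We reserve $(x,y)$ and $(x,y,z)$ for the generic tuples of $H^{\ot2}$ and $H^{\ot3}$.

We shall also need one variable in an object $W$ that is not a coalgebra. The object $C\ot W$ is a $C$-bicomodule via $\Delta\ot\id$ and $(\id\ot c_{C,W})(\Delta\ot\id)$. Using these coactions, brackets make sense, with the same rules, when exactly one entry has source $C\ot W$. The \emph{generic element} $w:=\epsilon\ot\id\colon C\ot W\to W$ satisfies $\br{f,w}=f\ot\id$ and $f\prec w$ for every $f$ with source $C$.

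A left action $\alpha\colon H\ot W\to W$ is written $f.g:=\alpha\br{f,g}$. The diagonal action on a tensor product of modules satisfies
\begin{equation}\label{eq:diag}
a.\br{f,g}=\br{a.f,a.g}\qquad\text{if $a$ is a point and $a\prec f$}.
\end{equation}

\begin{definition}
A left action $\alpha$ on $W$ is \emph{invertible} if $J_W:=(\id\ot\alpha)(\Delta\ot\id)$ is an automorphism of $H\ot W$. A right action $\alpha$ is \emph{invertible} if $(\alpha\ot\id)(\id\ot\Delta)$ is an automorphism of $W\ot H$.
\end{definition}

The inverse of $J_W$ is left colinear, so it equals $(\id\ot\bar\alpha)(\Delta\ot\id)$ with $\bar\alpha=(\epsilon\ot\id)J_W^{-1}$. Hence, for each point $a$ of $H$, the map $g\mapsto a.g$ is bijective, with inverse $g\mapsto\bar a.g:=\bar\alpha\br{a,g}$. For a right action we write $g.\bar a$. Every action of a Hopf algebra is invertible, with $\bar a=Ta$.

\subsection{Matched pairs of actions}
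\begin{definition}[cf.\ \cite{LYZ,GGV}]
A \emph{braiding operator} on a bialgebra $H$ is a coalgebra endomorphism $\sigma$ of $H\ot H$ such that
\begin{align}
\label{br1}\tag{\textsc{br}.1}\sigma(\id\ot\eta)&=\eta\ot\id,\\
\label{br2}\tag{\textsc{br}.2}\sigma(\eta\ot\id)&=\id\ot\eta,\\
\label{br3}\tag{\textsc{br}.3}\sigma(\id\ot m)&=(m\ot\id)\sigma_2\sigma_1,\\
\label{br4}\tag{\textsc{br}.4}\sigma(m\ot\id)&=(\id\ot m)\sigma_1\sigma_2,\\
\label{star}\tag{$\star$}m\sigma&=m.
\end{align}
Its components ${\la}:=(\id\ot\epsilon)\sigma$ and ${\ra}:=(\epsilon\ot\id)\sigma$ form a \emph{matched pair of actions}. We call $\sigma$ \emph{left non-degenerate} if the action $\la$ is invertible, and \emph{non-degenerate} if both actions and $\sigma$ itself are invertible.
\end{definition}

From now on we put
\[u:=x\la y,\qquad v:=x\ra y,\]
so that $\sigma=\br{u,v}$, $u\prec v$ and $x\bu y=u\bu v$. Comparing components, \eqref{br1}--\eqref{br4} say that $\la$ is a left action, that $\ra$ is a right action, and that
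\begin{gather*}
x\la1=1=1\ra x,\\
x\la(y\bu z)=u\bu(v\la z),\qquad(x\bu y)\ra z=(x\ra(y\la z))\bu(y\ra z).
\end{gather*}
In $\Vect$ we recover \cite[Definition 2.1]{FS}, together with the condition (\textsc{mp}.5) of that paper, which reads $u\prec v$. This condition is automatic on a Hopf algebra (Theorem \ref{thm:hopf}). On a bialgebra it is part of our definition.

\begin{lemma}\label{lem:ybe}
A braiding operator solves the braid equation if $H$ is a Hopf algebra, or if $\la$ is the trivial action $\epsilon\ot\id$.
\end{lemma}
\begin{proof}
We follow \cite[Theorem 1]{LYZ}; see \cite{GGV} for $\Vect$. Both $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ are points of $H^{\ot3}$, with respective components
\[
\begin{array}{lll}
u\la(v\la z),& u\ra(v\la z),&(x\ra y)\ra z;\\[2pt]
x\la(y\la z),&(x\ra(y\la z))\la(y\ra z),&(x\ra(y\la z))\ra(y\ra z).
\end{array}
\]
By \eqref{star}, the first components agree, the third components agree, and the product of each row is $x\bu y\bu z$. In a Hopf algebra we can cancel points, so the middle components agree. If $\la$ is trivial, both middle components equal $y\ra z$.
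\end{proof}

\section{Matched pairs of actions on bialgebras}\label{sec:bialg}\noindent
Without an antipode there is no adjoint coaction. The half-braiding that it would induce still exists on the invertible modules, and this is enough to transmute $H$.

\subsection{Yetter--Drinfeld semitrusses}
Let $\Ii(H)$ be the category of left $H$-modules $(W,\alpha)$ with invertible action. For such a module, put
\[\chi_W:=(\alpha\ot\id)(\id\ot c_{H,W})(\Delta\ot\id),\qquad
\Psi_{H,W}:=\chi_WJ_W^{-1}\colon H\ot W\to W\ot H.\]
If $a$ is a point and $a\prec g$, then $J_W\br{a,g}=\br{a,a.g}$ and $\chi_W\br{a,g}=\br{a.g,a}$. Therefore
\begin{equation}\label{eq:psi}
\Psi_{H,W}\br{a,a.g}=\br{a.g,a}\qquad\text{if $a$ is a point and $a\prec g$}.
\end{equation}

\begin{lemma}
The category $\Ii(H)$ is monoidal. The morphism $\Psi_{H,W}$ is natural in $W$, and satisfies $\Psi_{H,\mathbf 1}=\id$ and $\Psi_{H,V\ot W}=(\id\ot\Psi_{H,W})(\Psi_{H,V}\ot\id)$.
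\end{lemma}
\begin{proof}
Naturality and the claims about $\mathbf 1$ are clear. Consider the automorphism $K:=(c_{H,V}^{-1}\ot\id)(\id\ot J_W)(c_{H,V}\ot\id)$ of $H\ot V\ot W$. Coassociativity and the naturality of $c$ give
\begin{gather*}
J_{V\ot W}=(J_V\ot\id)K,\qquad \chi_{V\ot W}=(\id\ot\chi_W)(\chi_V\ot\id),\\
(\chi_V\ot\id)K=(\id\ot J_W)(\chi_V\ot\id).
\end{gather*}
Thus $J_{V\ot W}$ is invertible, and $(\id\ot\Psi_{H,W})(\Psi_{H,V}\ot\id)J_{V\ot W}=\chi_{V\ot W}$.
\end{proof}

Let $\Zz(H)$ be the lax centre of $\Ii(H)$. An object of $\Zz(H)$ is a module $V$ in $\Ii(H)$, with $H$-linear morphisms $\Psi_{V,W}\colon V\ot W\to W\ot V$ having the three properties in the lemma. Morphisms are $H$-linear and \emph{central}, meaning that they commute with the $\Psi$'s. This category is monoidal, with $\Psi_{V\ot V',W}=(\Psi_{V,W}\ot\id)(\id\ot\Psi_{V',W})$, and it is pre-braided by $\Psi$. Its relation with Yetter--Drinfeld modules is explained in \S\ref{sec:hopf} and \S\ref{sec:envelope}.

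\begin{definition}\label{def:semitruss}
A \emph{transmutation} of a bialgebra $H$ consists of an invertible left action $\la$ of $H$ on itself and a product $m_\cdot$ (also written $\cdot$), such that:
\begin{enumerate}
\item[\textit{i.}] $H^\cdot:=(H,m_\cdot,\eta,\Delta,\epsilon)$ is a bialgebra in $\Zz(H)$, with respect to $\la$ and $\Psi_{H,-}$;
\item[\textit{ii.}] $x\bu y=x\cdot(x\la y)$.
\end{enumerate}
A \emph{derived operator} is a braiding operator $\der$ on $H^\cdot$ in $\Zz(H)$ whose left action is trivial. A \emph{Yetter--Drinfeld semitruss} on $H$ is a transmutation together with a derived operator.
\end{definition}

Write $J:=J_{(H,\la)}=\br{x,u}$. Condition \textit{ii} says that $m=m_\cdot J$. Hence $a\bu g=a\cdot(a\la g)$ for every point $a$ and every morphism $g$.

\subsection{The guitar maps}
In this subsection, $\la$ is any invertible left action of $H$ on itself that is a coalgebra morphism, and $u=x\la y$. Let $\mu\colon H^{\ot n}\to H$ be the iterated product, with $\mu=\eta$ for $n=0$. Define $J_0:=\id$ and, in terms of the generic tuple,
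\[J_n:=\br{a_1,\ a_1\la a_2,\ \dots,\ (a_1\bu\dots\bu a_{n-1})\la a_n}.\]
Thus $J_1=\id$ and $J_2=J$. For an admissible pair $(P,Q)$ of points of $H^{\ot p}$ and $H^{\ot q}$, equation \eqref{eq:diag} gives
\begin{equation}\label{eq:guitar}
J_{p+q}\br{P,Q}=\br{J_pP,\ \mu P.J_qQ}.
\end{equation}
For generic $P$ and any $W$ in $\Ii(H)$, the endomorphism $\br{P,\mu P.w}$ of $H^{\ot p}\ot W$ has inverse $\br{P,\overline{\mu P}.w}$. By induction, every $J_n$ is invertible.

For $\phi\colon H^{\ot p}\to H^{\ot q}$, put $\phi^J:=J_q\phi J_p^{-1}$. This operation is injective and preserves composition. We call $\phi$ \emph{balanced} if it is a coalgebra morphism and $\mu\phi=\mu$. The morphisms $\eta$ and $m$ are balanced, and so is every braiding operator.

\begin{lemma}\label{lem:guitar}\leavevmode
\begin{enumerate}
\item[\textit{i.}] If $\phi$ is balanced and $\phi^J$ is $H$-linear, then for all $r,s\geq0$
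\[(\id^{\ot r}\ot\phi\ot\id^{\ot s})^J=\id^{\ot r}\ot\phi^J\ot\id^{\ot s}.\]
\item[\textit{ii.}] $J$ is a coalgebra isomorphism from $H\ot H$ to the same object with coproduct $(\id\ot\Psi_{H,H}\ot\id)(\Delta\ot\Delta)$ and counit $\epsilon\ot\epsilon$.
\item[\textit{iii.}] $\Psi_{H,W}$ is $H$-linear if and only if
\begin{equation}\label{eq:yd}\tag{\textsc{yd}}
\Psi_{H,W}\br{u,(x\bu y).w}=\br{(x\bu y).w,u}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{i.} Let $(A,P,Z)$ be the generic triple of $H^{\ot r}\ot H^{\ot p}\ot H^{\ot s}$. The triple $(A,\phi P,Z)$ is admissible, so \eqref{eq:guitar} and the hypotheses give
\begin{align*}
J_{r+q+s}\br{A,\phi P,Z}&=\br{J_rA,\ \mu A.(\phi^JJ_pP),\ (\mu A\bu\mu\phi P).J_sZ}\\
&=\br{J_rA,\ \phi^J(\mu A.J_pP),\ (\mu A\bu\mu P).J_sZ}\\
&=(\id^{\ot r}\ot\phi^J\ot\id^{\ot s})J_{r+p+s}.
\end{align*}

\textit{ii.} Since $x\prec y$, equation \eqref{eq:psi} gives $\Psi_{H,H}\br{x,u}=\br{u,x}$. Hence the new coproduct, composed with $J$, is $\br{x,u,x,u}=\br{J,J}$. The counit is preserved because $x$ and $u$ are points.

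\textit{iii.} We test linearity on the isomorphism $\br{x,y,y.w}=\id\ot J_W$. By \eqref{eq:diag} and \eqref{eq:psi},
\[\Psi(x.\br{y,y.w})=\Psi\br{u,(x\bu y).w},\qquad
x.\Psi\br{y,y.w}=x.\br{y.w,y}=\br{(x\bu y).w,u}.\qedhere\]
\end{proof}

\subsection{From matched pairs to semitrusses}
\begin{theorem}\label{thm:forward}
Let $\sigma$ be a left non-degenerate braiding operator on a bialgebra $H$ in $\Mm$.
\begin{enumerate}
\item[\textit{i.}] The action $\la$ and the product $m_\cdot:=mJ^{-1}$ form a transmutation of $H$.
\item[\textit{ii.}] If $\sigma$ solves the braid equation, then $\der:=J\sigma J^{-1}$ is a derived operator, and $J_n\sigma_i=\der_iJ_n$ for all $1\leq i<n$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $(x\bu y).w=u.(v.w)$ and $u\prec v.w$, so \eqref{eq:yd} follows from \eqref{eq:psi}. Thus $H$ is an object of $\Zz(H)$. Notice that $\eta=\eta^J$, $m_\cdot=m^J$ and $\der=\sigma^J$.

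\smallskip\noindent\textbf{Linearity.}
The morphisms $\Delta$ and $\epsilon$ are linear because $\la$ is a coalgebra morphism, and $\eta$ is linear because $x\la1=1$. Put $\beta:=(\id\ot\id\ot\epsilon)\sigma_2\sigma_1=\br{u,v\la z}$. Then
\[x.J\br{y,z}=\br{u,(x\bu y)\la z}=\br{u,u\la(v\la z)}=J\beta.\]
In other words, $J$ carries $\beta$ to the diagonal action on $H\ot H$. Since $m\beta=x\la(y\bu z)$, the product $m_\cdot$ is linear. If $\sigma$ solves the braid equation, then applying $\id\ot\id\ot\epsilon$ to that equation gives $\sigma\beta=\beta(\id\ot\sigma)$, so $\der$ is linear.

\smallskip\noindent\textbf{Centrality.}
Let $a=\id_H$. By \eqref{eq:psi}, $\Psi_{H\ot H,W}\br{a,a,a.w}=\br{a.w,a,a}$ and $(\id\ot\epsilon)\Psi_{H,W}\br{a,a.w}=a.w$. As $\br{a,a.w}$ is invertible, $\Delta$ and $\epsilon$ are central. Next, for $n\leq2$ and every point $P$ of $H^{\ot n}$, we claim that
\begin{equation}\label{eq:central}
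\Psi_{H^{\ot n},W}\br{J_nP,\mu P.w}=\br{\mu P.w,J_nP}.
\end{equation}
This is trivial for $n=0$, and is \eqref{eq:psi} for $n=1$. For $n=2$, apply first \eqref{eq:yd} and then \eqref{eq:psi} to $\br{x,u,x.(y.w)}$. Now let $\phi\colon H^{\ot p}\to H^{\ot q}$ be one of $\eta,m,\sigma$, and let $P$ be generic. Using \eqref{eq:central} for $\phi P$ and for $P$, we get
\[\Psi\br{\phi^JJ_pP,\mu P.w}=\br{\mu P.w,\phi^JJ_pP}=(\id\ot\phi^J)\Psi\br{J_pP,\mu P.w}.\]
Since $\br{J_pP,\mu P.w}$ is invertible, $\phi^J$ is central.

\smallskip\noindent\textbf{The axioms.}
Apply $(-)^J$ to the associativity and unit axioms of $H$. By Lemma \ref{lem:guitar}\,\textit{i}, we obtain the same axioms for $m_\cdot$ and $\eta$. By Lemma \ref{lem:guitar}\,\textit{ii}, $m_\cdot$ is a coalgebra morphism in $\Zz(H)$. This proves \textit{i}.

Under the hypothesis of \textit{ii}, the same lemma shows that $\der$ is a coalgebra morphism in $\Zz(H)$, that $(\sigma_i)^J=\der_i$, and that \eqref{br1}--\eqref{br4} and \eqref{star} pass from $(m,\sigma)$ to $(m_\cdot,\der)$. Finally, $(\id\ot\epsilon)\der J=(\id\ot\epsilon)J\sigma=u=(\epsilon\ot\id)J$, so the left action of $\der$ is trivial.
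\end{proof}

\subsection{From semitrusses to matched pairs}
\begin{theorem}\label{thm:converse}
Let $H$ be a bialgebra in a braided monoidal category. The construction of Theorem \ref{thm:forward} is a bijection between:
\begin{enumerate}
\item[\textit{i.}] left non-degenerate braiding operators on $H$ that solve the braid equation;
\item[\textit{ii.}] Yetter--Drinfeld semitrusses on $H$.
\end{enumerate}
A bialgebra morphism intertwines two such braiding operators if and only if it intertwines the corresponding $\la$, $m_\cdot$ and $\der$.
\end{theorem}
\begin{proof}
Let $(\la,m_\cdot,\der)$ be a Yetter--Drinfeld semitruss. Since $\Delta$ and $\epsilon$ are linear, $\la$ is a coalgebra morphism, and Lemma \ref{lem:guitar} applies. Put $\sigma:=J^{-1}\der J$. This is a coalgebra morphism by Lemma \ref{lem:guitar}\,\textit{ii}, and $m\sigma=m_\cdot\der J=m_\cdot J=m$. Thus $\eta,m,\sigma$ are balanced, and $\eta^J=\eta$, $m^J=m_\cdot$, $\sigma^J=\der$ are linear.

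By Lemma \ref{lem:ybe}, applied in $\Zz(H)$, the operator $\der$ solves the braid equation. Lemma \ref{lem:guitar}\,\textit{i} now transfers the braid equation and \eqref{br1}--\eqref{br4} from $\der$ to $\sigma$. The left action of $\sigma$ is
\[(\id\ot\epsilon)\sigma=(\id\ot\epsilon)J\sigma=(\id\ot\epsilon)\der J=(\epsilon\ot\id)J={\la}.\]
Hence $\sigma$ is left non-degenerate. Both constructions use the same $J$, so they are mutually inverse. For the last claim, if a bialgebra morphism $f$ intertwines the left actions, then $f\ot f$ intertwines the isomorphisms $J$.
\end{proof}

\section{Yetter--Drinfeld braces in braided categories}\label{sec:hopf}\noindent
Let $H$ now be a Hopf algebra in $\Mm$. We shall see that every transmutation then has exactly one derived operator.

We recall the following from \cite{Be} and \cite[\S3.4]{HS}. If $V$ is a left module with a left coaction $\rho$, and $(W,\alpha)$ is a left module, put
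\[\Psi_{V,W}:=(\alpha\ot\id)(\id\ot c_{V,W})(\rho\ot\id).\]
Then $V$ is a Yetter--Drinfeld module if and only if $\Psi_{V,W}$ is linear for all $W$, and $\Psi$ is the pre-braiding of $\YD$. One has $\rho=\Psi_{V,H_{\mathrm{reg}}}(\id\ot\eta)$, where $H_{\mathrm{reg}}$ is the regular module, so a morphism is colinear if and only if it is central. Thus $\YD$ is a full monoidal subcategory of $\Zz(H)$.

With $a=\id_H$ we have $J_W^{-1}=\br{a,Ta.w}$. By the naturality of $c$, it follows that $\chi_WJ_W^{-1}$ is induced by the adjoint coaction
\[\mathrm{Ad}_L:=(m\ot\id)\br{a,c\br{a,Ta}}.\]
A transmutation of $H$ is therefore the same as the following structure.

\begin{definition}\label{def:brace}
A \emph{Yetter--Drinfeld brace} on a Hopf algebra $H$ in $\Mm$ consists of a left action $\la$ and a product $\cdot$, with $x\bu y=x\cdot(x\la y)$, such that $H^\cdot$ is a bialgebra in $\YD$ with respect to $\la$ and $\mathrm{Ad}_L$.
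\end{definition}

\begin{lemma}\label{lem:point}
Let $p,q\colon C\to H$ be such that $p$ and $p\bu q$ are points. Then $q$ is a point if and only if $p\prec q$.
\end{lemma}
\begin{proof}
The morphism $q=Tp\bu(p\bu q)$ is counital and $\bu$-invertible. In the convolution monoid $\mathrm{Hom}(C,H\ot H)$ we have
\begin{align*}
\Delta p\bu\Delta q&=\Delta(p\bu q)=(m\ot m)\br{p,\br{q,p},q},\\
\Delta p\bu\br{q,q}&=(m\ot m)\br{p,c\br{p,q},q}.
\end{align*}
The element $\Delta p$ is invertible. The map $g\mapsto(m\ot m)\br{p,g,q}$ is injective, because $p$ and $q$ are invertible. Hence $\Delta q=\br{q,q}$ if and only if $c\br{p,q}=\br{q,p}$.
\end{proof}

\begin{theorem}\label{thm:hopf}
Let $H$ be a Hopf algebra in a braided monoidal category. The following data are equivalent:
\begin{enumerate}
\item[\textit{i.}] a left action $\la$ and a right action $\ra$ of $H$ on itself, both coalgebra morphisms, such that $x\bu y=(x\la y)\bu(x\ra y)$;
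\item[\textit{ii.}] a matched pair of actions on $H$;
\item[\textit{iii.}] a Yetter--Drinfeld brace on $H$.
\end{enumerate}
The corresponding categories are isomorphic, the morphisms in \textit{iii} being the Hopf algebra morphisms that preserve $\cdot$. Moreover, $H^\cdot$ is a Hopf algebra in $\YD$ with antipode $S=a\la Ta$, where $a=\id_H$, and
\begin{equation}\label{eq:hbc}
x\la y=Sx\cdot(x\bu y),\qquad x\bu(y\cdot z)=(x\bu y)\cdot Sx\cdot(x\bu z).
\end{equation}
\end{theorem}
\begin{proof}
Since points of $H$ can be cancelled, we have:
\begin{itemize}
\item[($\dagger$)] two points of $H\ot H$ are equal if they have the same image under $m$ and one component in common.
\end{itemize}
For a balanced $\sigma$, it is thus enough to check each of \eqref{br1}--\eqref{br4} on one component.

\smallskip\noindent\textbf{\textit{i} and \textit{ii}.}
A matched pair of actions is a pair as in \textit{i}. Conversely, given such a pair, Lemma \ref{lem:point} yields $u\prec v$, so $\sigma:=\br{u,v}$ is balanced. The first components of \eqref{br2} and \eqref{br4} are the axioms of the action $\la$. The second components of \eqref{br1} and \eqref{br3} are the axioms of the action $\ra$.

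\smallskip\noindent\textbf{\textit{ii} and \textit{iii}.}
Every action of $H$ is invertible, so a matched pair gives a Yetter--Drinfeld brace by Theorem \ref{thm:forward}. Conversely, given a Yetter--Drinfeld brace, $u=x\la y$ is a point, and we define $v:=Tu\bu x\bu y$. Take $W=H_{\mathrm{reg}}$ in \eqref{eq:yd}, and precompose with $\id\ot\id\ot\eta$. Since $J_W^{-1}\br{u,x\bu y}=\br{u,v}$, we get
\[(m\ot\id)\br{u,c\br{u,v}}=\br{x\bu y,u}=(m\ot\id)\br{u,\br{v,u}}.\]
Cancelling $u$ gives $u\prec v$. By Lemma \ref{lem:point}, $v$ is a point, so $\sigma:=\br{u,v}$ is balanced. As before, \eqref{br2} and \eqref{br4} hold. The first component of \eqref{br1} is the linearity of $\eta$. The first component of \eqref{br3} follows from the linearity of $m_\cdot$:
\[x\la(y\bu z)=x\la(y\cdot(y\la z))=u\cdot((x\bu y)\la z)=u\cdot(u\la(v\la z))=u\bu(v\la z).\]
Both structures are determined by $\la$, so the two constructions are mutually inverse.

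\smallskip\noindent\textbf{The antipode.}
We use the Galois morphism, as in \cite[Proposition 3.10]{FS}. A bialgebra is a Hopf algebra if and only if $\gamma=(\id\ot m)(\Delta\ot\id)$ is invertible, and its antipode is then $(\epsilon\ot\id)\gamma^{-1}(\id\ot\eta)$. The Galois morphisms of $H^\cdot$ and $H$ are related by $\gamma^\cdot J=\br{x,x\bu y}=\gamma$. Hence $H^\cdot$ has an antipode $S$ in $\YD$. From $a\cdot(a\la Ta)=a\bu Ta=1$ we get $S=a\la Ta$. The first identity in \eqref{eq:hbc} follows from $x\bu y=x\cdot u$. The second follows from the first, since $x\bu(y\cdot z)=x\cdot u\cdot(x\la z)$.

\smallskip\noindent\textbf{Morphisms.}
A Hopf algebra morphism preserving $\la$ preserves $\ra$ and $\cdot$, by the formulas above. One preserving $\cdot$ preserves $S$, and hence preserves $\la$ by \eqref{eq:hbc}.
\end{proof}

\begin{remark}
In $\Vect$, the first axiom of \cite[Definition 3.16]{FS} yields a structure as in Definition \ref{def:brace}. The other two axioms are $u\prec v$ and the second identity in \eqref{eq:hbc}, so they are redundant. Thus the two definitions agree, and Theorem \ref{thm:hopf} contains \cite[Theorem 3.25]{FS}. Related simplifications in $\Vect$ appear in \cite{Li1,Li2}.
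\end{remark}

Write $\Psi$ for $\Psi_{H,H}$, and let $\mathrm{ad}:=m_\cdot(S\ot m_\cdot)(\Psi\ot\id)(\id\ot\Delta)$ be the right adjoint action of $H^\cdot$ in $\YD$.

\begin{corollary}\label{cor:adjoint}
A Yetter--Drinfeld brace has a unique derived operator, namely
\[\der=(\id\ot\mathrm{ad})(\Psi\ot\id)(\id\ot\Delta).\]
Its braiding operator satisfies $J_n\sigma_i=\der_iJ_n$ for all $1\le i<n$. Moreover, $\sigma^2=\id$ if and only if $m_\cdot\Psi=m_\cdot$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:ybe} and Theorems \ref{thm:forward}, \ref{thm:converse} and \ref{thm:hopf}, the only derived operator is $J\sigma J^{-1}$, and it has the intertwining property. We have $J\sigma=\br{u,u\la v}$ and
\[x\cdot u=x\bu y=u\bu v=u\cdot(u\la v).\]
Since $\Psi\br{x,u}=\br{u,x}$, this gives $u\la v=Su\cdot x\cdot u=\mathrm{ad}\br{x,u}$, and the formula for $\der$ follows. By ($\dagger$), $\sigma^2=\id$ if and only if $u\la v=x$. This is equivalent to $x\cdot u=u\cdot x$, that is, to $m_\cdot J=m_\cdot\Psi J$.
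\end{proof}

In $\Vect$, the last assertion is Li's solution \cite[Theorem 3.5]{Li1} of \cite[Problem 5.9]{FS}.

\section{Invertibility of the antipodes}\label{sec:antipode}\noindent
We shall write $T^2$ as the composite of two ``diagonal'' morphisms, and invert each of them. For set-theoretic solutions the bijectivity of the diagonal maps is known; see \cite{ESS,JP}. The factorisation of $T^2$ plays the role of Drinfeld's formula for the square of the antipode \cite{Dr}.

\subsection{The diagonal morphisms}
In this subsection $H$ is a bialgebra, and $\sigma$ is a braiding operator whose two actions are invertible. This means that $\br{x,u}$ and $\br{v,y}$ are isomorphisms. Hence there are unique operations $\rt,\lt\colon H\ot H\to H$ with
\[x\rt u=v,\qquad v\lt y=u.\]

\begin{lemma}\label{lem:sideways}
The operation $\rt$ is a right action and $\lt$ is a left action. Each of them is invertible if and only if $\sigma$ is.
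\end{lemma}
\begin{proof}
Substituting $(x,1)$ for $(x,y)$ gives $x\rt1=x$. Put $u':=v\la z$ and $v':=v\ra z$. The pairs $(v,z)$ and $(x,y\bu z)$ are admissible, and $\sigma\br{x,y\bu z}=\br{u\bu u',v'}$. Therefore
\[x\rt(u\bu u')=v'=v\rt u'=(x\rt u)\rt u'.\]
Since $\br{x,u,u'}=(J\ot\id)\br{x,y,v\la z}$ is invertible, $\rt$ is an action. The left-right mirror of this argument applies to $\lt$. The last claim follows from
\[(\rt\ot\id)(\id\ot\Delta)\br{x,u}=\br{v,u}=(\id\ot\lt)(\Delta\ot\id)\br{v,y}\]
and $\br{v,u}=c\sigma$.
\end{proof}

With $a=\id_H$, define four endomorphisms of $H$ by
\[D:=\bar a\la a,\qquad D':=a\ra\bar a,\qquad E:=a\lt a,\qquad E':=a\rt a.\]
Put $\kappa:=\br{x,u}^{-1}\Delta$ and $\kappa':=\br{v,y}^{-1}\Delta$. These need not be coalgebra morphisms, but they obey a restricted substitution rule. Indeed, $\br{x,\dots,x,u,\dots,u}$ is obtained from $\br{x,u}$ by applying iterated coproducts to the two factors. Hence:
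\begin{itemize}
\item[($\ddagger$)] in an expression in $x,u$ where every $x$ stands to the left of every $u$, precomposing with $\kappa$ replaces both letters by $a$. The same holds for $v,y$ and $\kappa'$, when every $v$ stands to the left of every $y$.
\end{itemize}
Applying this to $y=\bar x\la u$, $v=x\rt u$, $x=v\ra\bar y$ and $u=v\lt y$, we obtain
\begin{equation}\label{eq:kappa}
y\kappa=D,\qquad v\kappa=E',\qquad x\kappa'=D',\qquad u\kappa'=E.
\end{equation}

\begin{proposition}\label{prop:diagonal}
If $\sigma$ is non-degenerate, then $E=D^{-1}$ and $E'=D'^{-1}$.
\end{proposition}
\begin{proof}
All four actions are invertible by Lemma \ref{lem:sideways}. Since $x\bu y=u\bu v$, every invertible left action satisfies
\[\bar u.(x.g)=v.(\bar y.g),\qquad y.(\bar v.g)=\bar x.(u.g),\]
and every invertible right action satisfies
\[(g.y).\bar v=(g.\bar x).u,\qquad(g.\bar u).x=(g.v).\bar y,\]
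for arbitrary $g$. As $x,y,u,v$ are points, we can compute
\begin{align*}
Du&=\bar u\la u=\bar u\la(x\la y)=v\la(\bar y\la y),\\
Ey&=y\lt y=y\lt(\bar v\lt u)=\bar x\lt(u\lt u),\\
D'v&=v\ra\bar v=(x\ra y)\ra\bar v=(x\ra\bar x)\ra u,\\
E'x&=x\rt x=(v\rt\bar u)\rt x=(v\rt v)\rt\bar y.
\end{align*}
Precompose the first and last lines with $\kappa'$, and the other two with $\kappa$. By ($\ddagger$) and \eqref{eq:kappa},
\begin{align*}
DE&=a\la(\bar a\la a)=a,& ED&=\bar a\lt(a\lt a)=a,\\
D'E'&=(a\ra\bar a)\ra a=a,& E'D'&=(a\rt a)\rt\bar a=a.\qedhere
\end{align*}
\end{proof}

\subsection{The square of the antipode}
\begin{theorem}\label{thm:antipode}
Let $H$ be a Hopf algebra in a braided monoidal category, with a matched pair of actions. Then $\sigma$, $T$ and $S$ are invertible, and
\[T^2=DD',\qquad T^{-1}=TE'E,\qquad S=TE.\]
In $\Vect$, the inverse of the antipode is given in Sweedler's notation by
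\[T^{-1}(h)=T(k_1)\ra k_2,\qquad\text{where }k=(h_1\ra T(h_2))\la h_3.\]
\end{theorem}
\begin{proof}
Every action of $H$ is invertible. Thus $\sigma$ is invertible by Lemma \ref{lem:sideways}, and Proposition \ref{prop:diagonal} applies.

The second component of \eqref{br4} is the identity ${\ra}(m\ot\id)=m({\ra}\ot\id)(\id\ot\sigma)$. Evaluating it on $\br{Tx,x,y}$ gives $1=(Tx\ra u)\bu v$, so $Tv=Tx\ra u$. Put $\lambda:=\br{Ta,a}\colon H\to H\ot H$. By ($\ddagger$) and \eqref{eq:kappa},
\begin{equation}\label{eq:TE}
TE'=Tv\kappa=Ta\ra a=v\lambda.
\end{equation}

Next consider the point $t:=x\bu y=u\bu v$. We have $x=t\bu Ty$ and $Tt=Tv\bu Tu$, whence
\[Tv=Tt\bu u=Tt\bu((t\bu Ty)\la y).\]
The right-hand side factors through $\br{t,t,y,y}=(\Delta\ot\Delta)\br{t,y}$. Moreover,
\[\br{t,y}\lambda=(m\ot\id)(\id\ot\Delta)\lambda=\br{Ta\bu a,a}=\br{1,a}.\]
Precomposing with $\lambda$ therefore replaces $t$ by $1$ and $y$ by $a$. Together with \eqref{eq:TE}, this gives
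\[T^2E'=Tv\lambda=Ta\la a=D.\]
By Proposition \ref{prop:diagonal}, $T^2=DD'$ is invertible, with inverse $E'E$. Hence $T$ is invertible and $T^{-1}=TE'E$. The explicit formula follows from \eqref{eq:TE} and from $E=u\kappa'=((v\ra Ty)\la y)\kappa'=(a\ra Ta)\la a$.

Finally, $S$ is $H$-linear, so
\[SD=Ta\la Sa=Ta\la(a\la Ta)=T.\]
Thus $S=TE$ is invertible.
\end{proof}

\begin{remark}
In $\Vect$, the invertibility of $\sigma$ was known \cite[Theorem 3.2]{Li1}. The invertibility of $T$ implies that $\YD$ is braided, and not merely pre-braided. It also removes the bijectivity hypothesis from the equivalences for Hopf skew-braces in \cite{GGV}. In the other direction, Takeuchi's Hopf algebras with non-bijective antipode \cite{Ta} admit no matched pair of actions. Condition \eqref{star} is essential here, since the flip satisfies all the other axioms on every Hopf algebra in $\Vect$.
\end{remark}

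\section{Transmutation over the Hopf envelope}\label{sec:envelope}\noindent
In this section $\Mm=\Vect$, with flip $\tau$. For a non-degenerate braiding operator, we identify $\Zz(H)$ with a category of Yetter--Drinfeld modules.

Let $\iota\colon H\to G$ be the Hopf envelope of the bialgebra $H$. Put $H_n:=H$ for even $n$, and $H_n:=H^{\mathrm{op,cop}}$ for odd $n$. By the construction of $G$ (see \cite{Ma}, and \cite{Ta} for the idea), algebra maps $F\colon G\to R$ correspond bijectively, via $f_n=FT_G^n\iota$, to sequences of algebra maps $f_n\colon H_n\to R$, $n\ge0$, in which $f_{n+1}$ is the convolution inverse of $f_n$ in $\mathrm{Hom}(H_n,R)$. In particular $\iota$ is an epimorphism of algebras, so restriction of modules along $\iota$ is fully faithful.

\begin{proposition}\label{prop:envelope}
Let $\sigma$ be a non-degenerate braiding operator on $H$. Then restriction along $\iota$ identifies the left $G$-modules with $\Ii(H)$. Consequently, $H^\cdot$ is a bialgebra in ${}^G_G\mathcal{YD}$, with coaction $h\mapsto\iota(h_1)T_G\iota(h_3)\ot h_2$.
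\end{proposition}
\begin{proof}
An action on $W$ is invertible exactly when the representation $H\to\mathrm{End}(W)$ is convolution-invertible. It thus suffices to extend to $G$ every algebra map $f\colon H\to R$ that has a convolution inverse $\bar f$. As for an antipode, $\bar f$ is an algebra map $H_1\to R$. We claim that it is invertible in $\mathrm{Hom}(H_1,R)$.

By ($\ddagger$), $\br{x,y,u}\kappa=\br{a,D,a}$ and $\br{x,v,u}\kappa=\br{a,E',a}$. The flip exchanges $x$ with $y$ and $u$ with $v$. Since $v=x\rt u$ and $\Delta E'=\br{v,v}\kappa$, we get
\[\br{y,v}\kappa(h)=D(h_2)\ot(h_1\rt h_3),\qquad\Delta E'(h)=(h_1\rt h_3)\ot E'(h_2).\]
In the same way, $\br{v,x,y}\kappa'=\br{a,D',a}$ and $\br{v,u,y}\kappa'=\br{a,E,a}$ give
\[\br{u,x}\kappa'(h)=(h_1\lt h_3)\ot D'(h_2),\qquad\Delta E(h)=E(h_2)\ot(h_1\lt h_3).\]
In the convolution algebra $\mathrm{Hom}(H\ot H,R)$, condition \eqref{star} implies $\bar fx*fu=fy*\bar fv$ and $fv*\bar fy=\bar fu*fx$. Evaluating these at $\kappa(h)$ and $\kappa'(h)$ respectively yields
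\[\epsilon(h)1=fD(h_2)\,\bar f(h_1\rt h_3),\qquad\epsilon(h)1=\bar f(h_1\lt h_3)\,fD'(h_2).\]
Put $k=E'(h)$ in the first identity and $k=E(h)$ in the second. The maps $E'$ and $E$ are counital, and bijective by Proposition \ref{prop:diagonal}. Hence, for all $k\in H$,
\[fDD'(k_2)\,\bar f(k_1)=\epsilon(k)1=\bar f(k_2)\,fD'D(k_1).\]
So $\bar f$ has a left and a right inverse in $\mathrm{Hom}(H_1,R)$, as claimed.

Now $\tau\sigma\tau$ is a braiding operator on $H_1$. It is non-degenerate, because its morphisms $\br{x,u}$ and $\br{v,y}$ are $\tau\br{v,y}\tau$ and $\tau\br{x,u}\tau$. The claim can therefore be iterated, and it produces the whole sequence $(f_n)$. The last assertion follows from Theorem \ref{thm:forward} and the discussion at the beginning of \S\ref{sec:hopf}, applied to $G$.
\end{proof}

\section{Examples}\label{sec:examples}\noindent
We describe three situations outside the range of \cite{FS}, and then show that Theorem \ref{thm:converse} needs both left non-degeneracy and the derived operator.

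\subsection{A non-symmetric example}
Let $H=\mathrm{SL}_q(2)$, with matrix generators $t_{ij}$ and the matched pair of \cite[\S6.3]{FS}. There one has
\[t_{11}\la t_{12}=q^{-1}t_{12},\quad t_{12}\la t_{12}=0,\quad T(t_{12})=-qt_{12},\quad T(t_{22})=t_{11}.\]
Therefore
\[\Psi(t_{12}\ot t_{12})=\sum_{k,l}\big((t_{1k}\bu T(t_{l2}))\la t_{12}\big)\ot t_{kl}=q^{-2}\,t_{12}\ot t_{12}.\]
Assume $q^4\neq1$, so that $\Psi^2\neq\id$. The inverse of an invertible braiding operator is again a braiding operator. Hence $\der^{-1}$ is a braiding operator on the Hopf algebra $H^\cdot$ in the braided category $\YD$, and its right action is trivial. Its left action is not trivial: otherwise the condition $u\prec v$ would read $y\prec x$, that is, $\Psi^2=\id$. By Theorem \ref{thm:hopf} and \eqref{eq:hbc}, we obtain a Yetter--Drinfeld brace with two distinct products, on an object whose braiding is not involutive.

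\subsection{Cobraces}
Taking $\Mm=\Vect^{\mathrm{op}}$ gives the theory of Yetter--Drinfeld cobraces proposed in \cite[Remark 3.20]{FS}. A matched pair of coactions on a Hopf algebra $H$ is equivalent to a left coaction and a second coproduct, satisfying the dual of $m=m_\cdot J$, which make the algebra $H$ a bialgebra in $\YD$ under the adjoint action. This bialgebra is a Hopf algebra, and both antipodes are bijective.

\subsection{Quantum matrices}
Let $H$ be a sub-bialgebra of a coquasitriangular Hopf algebra $K$. By the formulas of \cite[\S5]{FS}, the subcoalgebra $H$ is stable under both actions of $K$, and $H\ot H$ is stable under $\sigma^{\pm1}$. Thus $H$ inherits a non-degenerate braiding operator solving the braid equation, and hence a Yetter--Drinfeld semitruss. For $\mathrm M_q(2)\subset\mathrm{GL}_q(2)$, the transmutation is the left-handed version of Majid's braided matrices \cite{Maj}.

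\subsection{Two monoids}
Here $\Mm$ is the category of sets, where bialgebras are monoids.

\begin{counterexample}
On the free monoid on two letters $r,s$, let $\sigma(p,q)$ be the splitting of the word $pq$ into a prefix of length $|q|$ and a suffix of length $|p|$. This is an invertible braiding operator solving the braid equation. Since $r\la s=r=r\la r$, a product with $x\bu y=x\cdot(x\la y)$ would force $rs=rr$. Thus left non-degeneracy cannot be omitted.
\end{counterexample}

\begin{counterexample}
Let $H=\{1,e\}$ with $e\bu e=e$, and let $\la$ be trivial. Each of the choices $e\ra e=e$ and $e\ra e=1$ defines a matched pair of actions, and both solve the braid equation by Lemma \ref{lem:ybe}. They have the same transmutation. Thus, without an antipode, the derived operator is additional information.
\end{counterexample}

Theorem \ref{thm:converse} only needs the left action to be invertible, whereas Proposition \ref{prop:envelope} uses full non-degeneracy. We have not settled the following question.

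\begin{problem}
Let $\sigma$ be a left non-degenerate braiding operator on a bialgebra over a field, solving the braid equation. Does its left action always extend to the Hopf envelope?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AGV} I.~Angiono, C.~Galindo and L.~Vendramin, \emph{Hopf braces and Yang--Baxter operators}, Proc. Amer. Math. Soc. 145 (2017), 1981--1995.
\bibitem{Be} Yu.~Bespalov, \emph{Crossed modules and quantum groups in braided categories}, Appl. Categ. Structures 5 (1997), 155--204.
\bibitem{CJVV} I.~Colazzo, E.~Jespers, A.~Van Antwerpen and C.~Verwimp, \emph{Left non-degenerate set-theoretic solutions of the Yang--Baxter equation and semitrusses}, J. Algebra 610 (2022), 409--462.
\bibitem{Dr} V.~G.~Drinfeld, \emph{On almost cocommutative Hopf algebras}, Leningrad Math. J. 1 (1990), 321--342.
\bibitem{ESS} P.~Etingof, T.~Schedler and A.~Soloviev, \emph{Set-theoretical solutions to the quantum Yang--Baxter equation}, Duke Math. J. 100 (1999), 169--209.
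\bibitem{FS} D.~Ferri and A.~Sciandra, \emph{Matched pairs and Yetter--Drinfeld braces}, arXiv:2406.10009.
\bibitem{GR} R.~Gonz\'alez Rodr\'iguez and B.~Ramos P\'erez, \emph{Opposite brace triples, Hopf braces and matched pairs of Hopf algebras}, arXiv:2605.07497.
\bibitem{GV} L.~Guarnieri and L.~Vendramin, \emph{Skew braces and the Yang--Baxter equation}, Math. Comp. 86 (2017), 2519--2534.
\bibitem{GGV} J.~A.~Guccione, J.~J.~Guccione and C.~Valqui, \emph{Set-theoretic type solutions of the braid equation}, J. Algebra 644 (2024), 461--525; updated version, arXiv:2008.13494.
\bibitem{HS} I.~Heckenberger and H.-J.~Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.
\bibitem{JP} P.~Jedli\v cka and A.~Pilitowska, \emph{Diagonals of solutions of the Yang--Baxter equation}, preprint, 2024.
\bibitem{LV} V.~Lebed and L.~Vendramin, \emph{Homology of left non-degenerate set-theoretic solutions to the Yang--Baxter equation}, Adv. Math. 304 (2017), 1219--1261.
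\bibitem{Le} T.~Letourmy, \emph{Homology and modules of Yetter--Drinfeld braces}, arXiv:2612.05564.
\bibitem{Li1} Y.~Li, \emph{Matched pairs and Yang--Baxter operators}, arXiv:2501.11975.
\bibitem{Li2} Y.~Li, \emph{Double cross products with projections and relative Rota--Baxter operators on Hopf algebras}, arXiv:2609.08400.
\bibitem{LYZ} J.-H.~Lu, M.~Yan and Y.-C.~Zhu, \emph{On the set-theoretical Yang--Baxter equation}, Duke Math. J. 104 (2000), 1--18.
\bibitem{Maj} S.~Majid, \emph{Foundations of quantum group theory}, Cambridge University Press, 1995.
\bibitem{Ma} Yu.~I.~Manin, \emph{Quantum groups and noncommutative geometry}, Centre de Recherches Math\'ematiques, Montr\'eal, 1988.
\bibitem{Sch} P.~Schauenburg, \emph{On the braiding on a Hopf algebra in a braided category}, New York J. Math. 4 (1998), 259--263.
\bibitem{Sc} A.~Sciandra, \emph{Yetter--Drinfeld post-Hopf algebras and Yetter--Drinfeld relative Rota--Baxter operators}, J. Noncommut. Geom. 20 (2026), 995--1028.
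\bibitem{So} A.~Soloviev, \emph{Non-unitary set-theoretical solutions to the quantum Yang--Baxter equation}, Math. Res. Lett. 7 (2000), 577--596.
\bibitem{Ta} M.~Takeuchi, \emph{Free Hopf algebras generated by coalgebras}, J. Math. Soc. Japan 23 (1971), 561--582.
\end{thebibliography}
\end{document}
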